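\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Seshadri constants along Abel--Jacobi strata]
{Seshadri Constants along the Abel--Jacobi Strata of a Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We study the Seshadri constants of the theta divisor of a Jacobian
  along the images $W_d$ of the symmetric products of the curve, and
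  prove that for every curve they determine the gonality, and indeed
  the whole gonality sequence, by an explicit formula.  This follows
  from a description of the nef cone of the variety of linear series
  $G^r_n$, extending Pacienza's theorem for symmetric products.  We
  also obtain a sharp lower bound for the constants, attained only by
  hyperelliptic curves, and the exact constant of a trigonal curve in
  its Jacobian.
\end{abstract}

\maketitle

\section{Introduction}
Special linear series on a curve have long been known to lower the
local positivity of its Jacobian.  The model for such results is the
Seshadri constant at a point.  Let $C$ be a smooth complex projective
curve of genus $g\ge2$, and let $\theta$ be the class of the theta
divisor.  Lazarsfeld \cite{La96} showed that if $C$ is a $k$-sheeted
cover of the line, then the Seshadri constant $\eps$ of $\theta$ at a
point satisfies
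\begin{equation}\label{point}
  \eps\le\frac{gk}{g+k-1}.
\end{equation}
After the genus two and three cases had been worked out in
\cite{St,BS}, Kong \cite{Ko} and Debarre \cite{De} proved that
\begin{equation}\label{hyppoint}
  \eps=\frac{2g}{g+1}
\end{equation}
for hyperelliptic curves, and that the constant is larger for all other
curves.  Recently Grushevsky and Shatsila \cite{GS} have shown that,
for $g\ge4$, the inequality $\eps<2$ characterizes hyperelliptic
Jacobians among all indecomposable principally polarized abelian
varieties.

The problem we address is whether local positivity also detects the
higher gonalities, as the syzygies of an embedding of large degree do
\cite{EL}.  The constant at a point cannot give a converse to
\eqref{point}.  If $\iota$ is an involution of $C$ whose quotient has
genus $h\le g/4$, the curve $y\mapsto y-\iota y$ has degree $4(g-h)$
and passes $2g+2-4h$ times through the origin.  Thus $\eps\le3$,
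although the gonality of $C$ can be arbitrarily large.

The origin is, however, only the first of the strata
$W_0,W_1,\dots,W_{g-1}$, where $W_d$ consists of the classes of
effective divisors of degree $d$.  Each has a Seshadri constant
\begin{equation}\label{defeps}
  \eps(W_d)=\sup\{\,t:\ \theta-tE\ \text{is nef}\,\},
\end{equation}
where $E$ is the exceptional divisor of the blow-up of $\Pic^d(C)$
along $W_d$.  Constants of this kind were used by Paoletti \cite{Pao}
to bound the gonality of space curves, and were studied in general in
\cite{CEL}.  The generic vanishing theorem of Pareschi and Popa
\cite{PP} for the ideal of $W_d$ implies $\eps(W_d)\ge1$.  Pacienza
\cite{Pac}, following Kouvidakis \cite{Kou}, found the boundary ray of
the nef cone of a symmetric product which is dual to the small
diagonal.  Since the $g$-th symmetric product is the blow-up of the
Jacobian along $W_{g-2}$, his result amounts in that case to
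\begin{equation}\label{pac}
  \eps(W_{g-2})=\frac{g^2}{g^2-1},
\end{equation}
which does not depend on the curve.  We know of no earlier computation
for the strata with $1\le d\le g-3$.

We shall see that the next stratum already solves the problem.  For
every curve of genus $g\ge4$,
\begin{equation}\label{gonformula}
  \operatorname{gon}(C)=g+1-
  \left\lfloor\frac{2\,\eps(W_{g-3})}{g\,(\eps(W_{g-3})-1)}\right\rfloor ,
\end{equation}
and the number inside the brackets is an integer exactly when $C$ has
finitely many pencils of minimal degree.  The lower strata determine in
the same way all pairs $(r,n)$ for which $C$ carries a $g^r_n$.  These
facts follow from a theorem on the nef cone of the variety $G^r_n$ of
linear series, which extends Pacienza's case $r=0$.  We also extend
\eqref{hyppoint} to all $d$ with $1\le d\le g-3$, in the form
\begin{equation}\label{hypintro}
  \eps(W_d)\ge\frac{g(d+2)}{(g+1)(d+1)},
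\end{equation}
with equality if and only if $C$ is hyperelliptic.

The main tool is Xiao's construction \cite{Xi} of nef divisors on a
fibred surface from a Harder--Narasimhan filtration.  We combine it
with the adjunction bound for negative curves on a product of two
curves.  The outcome is that a family of linear series moves fastest in
the Jacobian when it has a moving base point of the largest possible
multiplicity.

Our results do not give every constant exactly.  When there are
infinitely many series of minimal degree, we only locate the constant
in an interval, which is short enough to determine that degree.  On the
strata of small dimension the exact value is found only in special
cases.

Section 2 introduces the varieties of linear series and relates them to
the blow-ups in \eqref{defeps}.  In section 3 we prove the basic
inequalities for a one-parameter family of series.  These are applied
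to the nef cone of $G^r_n$ in section 4, and to the Seshadri constants
in section 5.  Section 6 deals with \eqref{hypintro} and with trigonal
curves, and section 7 describes what remains to be done.

\section{Varieties of linear series}

We use \cite{ACGH} for the standard facts about linear series.
Throughout, $K_C$ is the canonical bundle, $p\in C$ is a fixed point,
and
\[
  c=r+1 .
\]
The locus of line bundles of degree $n$ with at least $c$ independent
sections is $W^r_n\subset\Pic^n(C)$.  The {\it gonality sequence} of
$C$ is
\[
  \delta_r=\min\{\,n:\ W^r_n\ne\emptyset\,\},\qquad r\ge1,
\]
so that $\delta_1=\operatorname{gon}(C)$.  By minimality, every
$B\in W^r_{\delta_r}$ has $h^0(B)=c$.  Subtracting points from $K_C$
shows that $\delta_r\le g+r-1$ for $r\le g-1$.

A {\it family of $g^r_n$'s} over a variety $T$ consists of a line
bundle $\cL$ on $T\times C$ of degree $n$ on the fibres of
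$\pi:T\times C\to T$, a vector bundle $S$ of rank $c$ on $T$, and a map
$\pi^*S\to\cL$ which embeds each fibre $S_t$ in $H^0(C,\cL_t)$.  We
always twist $\cL$ and $S$ by a line bundle from $T$ so that $\cL$ is
trivial on $T\times\{p\}$.  Such families are classified by a
projective scheme $G^r_n$ (\cite{ACGH}, Chap.~IV, \S3).  It carries the
numerical classes
\[
  x=-c_1(S)\qquad\text{and}\qquad\theta=-c_1(R\pi_*\cL),
\]
the second being pulled back from $\Pic^n(C)$ (\cite{ACGH}, Chap.~VII,
\S4).

\begin{definition}
  For a closed subset $V\subset G^r_n$ we put
  \[
    \tau(V)=\inf\{\,t\ge0:\ tx-c\,\theta\ \text{is nef on } V\,\}.
  \]
  When $n=g+r$ we write $G^\circ\subset G^r_{g+r}$ for the closure of
  the set of complete non-special series, and
  $\tau_r=\tau(G^\circ)$.
\end{definition}

The class $x$ is nef, by \eqref{xbound} below.  Hence $tx-c\theta$ is
nef on $V$ for every $t\ge\tau(V)$.

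\begin{lemma}\label{lower}
  If $n>\delta_r$, then $\tau(G^r_n)\ge g(n-\delta_r)$.  If
  $1\le r\le g-2$, then $\tau_r\ge g(g+r-\delta_r)\ge g$.
\end{lemma}

\begin{proof}
  Take $B\in W^r_{\delta_r}$, put $\nu=n-\delta_r$, and consider the
  family $|B|+\nu y$ parametrized by $y\in C$.  Its map to the Jacobian
  is a translate of $\nu$ times the Abel map, so $\theta$ has degree
  $\nu^2g$ on it.  After normalization at $p$ we have
  $S=H^0(B)\otimes\cO_C(-\nu p)$, so $x$ has degree $c\nu$.  Thus
  $g\nu x-c\theta$ has degree zero, which gives the first claim.

  If $n=g+r$, then $h^0(K_C-B)=\nu$ by Riemann--Roch.  The Wronskian of
  this space does not vanish identically, so $h^0(K_C-B-\nu y)=0$ for
  general $y$.  The family therefore lies in $G^\circ$.
\end{proof}

\begin{lemma}\label{blowup}
  Let $1\le r\le g-2$ and $d=g-2-r$.  Then
  \begin{equation}\label{epstau}
    \eps(W_d)=\frac{\tau_r}{\tau_r-c}.
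  \end{equation}
\end{lemma}

\begin{proof}
  Identify $\Pic^d(C)$ with $\Pic^{g+r}(C)$ by $M\mapsto K_C-M$.  The
  cohomology of the Poincar\'e bundle is computed, compatibly with base
  change, by a map $\phi:\mathcal K^0\to\mathcal K^1$ of vector bundles
  of ranks $a+c$ and $a$.  By Serre duality the maximal minors of
  $\phi$ define the scheme $W_d$, which is reduced (\cite{ACGH},
  Chap.~IV, \S4).

  On the blow-up $X$ these minors generate $\cO_X(-E)$, so locally one
  of them divides all the others.  Write $\phi=(\phi_1,\phi_2)$, where
  $\det\phi_1$ is that minor.  By Cramer's rule $\phi_2=\phi_1\psi$
  with $\psi$ regular.  Hence $S=\ker\phi=\ker(1,\psi)$ is a subbundle
  of rank $c$, and the determinant of $\mathcal K^0/S\to\mathcal K^1$
  has divisor $E$.  We obtain a morphism $X\to G^r_{g+r}$ with image
  $G^\circ$, under which $x$ pulls back to $\theta-E$.

  It follows that $\theta-tE$ is the pull-back of $tx-(t-1)\theta$.
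  For $t>1$ it is nef exactly when $ct/(t-1)\ge\tau_r$.  Since
  $\tau_r\ge g>c$, and $\tau_r$ is finite by Proposition \ref{main}
  below, this gives \eqref{epstau}.
\end{proof}

\section{One-parameter families of linear series}

Let $(\cL,S)$ be a family of $g^r_n$'s over a smooth connected
projective curve $\Gamma$, and let $x_\Gamma$, $\theta_\Gamma$ be the
degrees of $x$, $\theta$ on $\Gamma$.

\subsection{Intersection numbers}
On $\Gamma\times C$ let $F$ be the class of $\{\gamma\}\times C$ and
$H$ that of $\Gamma\times\{p\}$.  Every real divisor class has a
decomposition
\[
  Z=(Z\cdot H)F+(Z\cdot F)H+Z^\perp ,
\]
with $Z^\perp$ orthogonal to $F$ and $H$.  By the Hodge index theorem
\begin{equation}\label{q}
  q(Z)=-\tfrac12(Z^\perp)^2=(Z\cdot F)(Z\cdot H)-\tfrac12Z^2
\end{equation}
is a positive definite quadratic form in $Z^\perp$.  We have
$\cL\cdot F=n$ and $\cL\cdot H=0$, and Riemann--Roch for $\pi$ gives
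\begin{equation}\label{Lsquare}
  \theta_\Gamma=-\tfrac12\cL^2=q(\cL).
\end{equation}

\begin{lemma}\label{adjunction}
  Let $D$, $D'$ be effective divisors on $\Gamma\times C$ containing no
  fibre $\{\gamma\}\times C$.  Then
  \begin{equation}\label{DD}
    D\cdot D'\ge-(2g-2)(D\cdot F)(D'\cdot H).
  \end{equation}
  In particular $q(D)\le g\,(D\cdot F)(D\cdot H)$.
\end{lemma}

\begin{proof}
  Let $A$ be an irreducible curve dominating $\Gamma$.  The Hurwitz
  formula for its normalization gives
  $2p_a(A)-2\ge(2g(\Gamma)-2)\,A\cdot F$.  The canonical class of the
  surface is $(2g(\Gamma)-2)F+(2g-2)H$, so adjunction gives
  $A^2\ge-(2g-2)\,A\cdot H$.

  Now write $D=\sum a_iA_i$ and $D'=\sum a_i'A_i$.  Each $a_i$ is at
  most $D\cdot F$, and distinct curves meet non-negatively.  Therefore
  \[
    D\cdot D'\ge\sum a_ia_i'A_i^2
    \ge-(2g-2)(D\cdot F)\sum a_i'\,A_i\cdot H .
  \]
  The last assertion follows from \eqref{q} on taking $D'=D$.
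\end{proof}

\subsection{The Harder--Narasimhan filtration}
Let
\[
  0=S_0\subset S_1\subset\dots\subset S_\ell=S
\]
be the Harder--Narasimhan filtration.  Write $c_j$ for the rank of
$S_j$ and $-\mu_j$ for the slope of $S_j/S_{j-1}$, so that
$\mu_1<\dots<\mu_\ell$.  Let $D_j$ be the divisorial part of the zero
scheme of $\pi^*S_j\to\cL$.  Then $D_1\ge\dots\ge D_\ell\ge0$, and no
$D_j$ contains a fibre $\{\gamma\}\times C$, because $S_j$ is a
subbundle of $S$.  We put
\[
  \nu_j=D_j\cdot F,\qquad\nu=\nu_\ell .
\]
Thus $\nu$ is the degree of the base divisor of the general series of
the family; we call it the {\it base degree}.  Clearly
$\nu\le n-\delta_r$.  The following lemma is due to Xiao \cite{Xi}.

\begin{lemma}\label{nef}
  The classes $N_j=\cL-D_j+\mu_jF$ are nef.
\end{lemma}

\begin{proof}
  Every quotient of $S_j$ has slope at least $-\mu_j$, and in
  characteristic zero this property is preserved, up to the degree, by
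  finite pull-back.  The map $\pi^*S_j\to\cL(-D_j)$ is surjective
  outside a finite set.  Restricting it to the normalization of a curve
  $A$ gives $(\cL-D_j)\cdot A\ge-\mu_j\,A\cdot F$.
\end{proof}

Intersecting $N_j$ with $H$ gives $\mu_j\ge D_j\cdot H\ge0$.  With
$\Delta=\mu_\ell-\mu_1$ we then have
\begin{equation}\label{xbound}
  x_\Gamma=c\mu_1+\sum_{j<\ell}(c-c_j)(\mu_{j+1}-\mu_j)
  \ \ge\ c\mu_1+\Delta\ \ge\ 0 .
\end{equation}

\begin{proposition}\label{main}
  For a family of base degree $\nu$ we have
  \begin{equation}\label{key}
    \theta_\Gamma\le\big(n+(g-1)\nu\big)\mu_1+\tfrac12n\Delta ,
  \end{equation}
  and consequently
  \begin{equation}\label{key2}
    c\,\theta_\Gamma\le
    \max\big\{\,n+(g-1)\nu,\ \tfrac12cn\,\big\}\,x_\Gamma .
  \end{equation}
\end{proposition}

\begin{proof}
  We write the class $P=\cL+\mu_1F$ in two ways:
  \[
    P=N_1+D_1=N_\ell+D_\ell-\Delta F .
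  \]
  The first shows that $P\cdot N_1\ge0$, so $P^2\ge P\cdot D_1$.  The
  second, with Lemmas \ref{adjunction} and \ref{nef}, gives
  \[
    P\cdot D_1\ \ge\ D_\ell\cdot D_1-\Delta\nu_1
    \ \ge\ -(2g-2)\nu\,(D_1\cdot H)-n\Delta .
  \]
  Here $D_1\cdot H\le\mu_1$, while $P^2=2n\mu_1-2\theta_\Gamma$ by
  \eqref{Lsquare}.  This proves \eqref{key}, and \eqref{key2} follows
  from \eqref{xbound}.
\end{proof}

We shall need to know that the first term in \eqref{key2} is never
approached.

\begin{lemma}\label{strict}
  Let $\nu_0$ be an integer with $1\le\nu_0<n$ and
  $\nu_0\ge n-\delta_r$, and put $M=n+(g-1)\nu_0$.  If $cn<2M$, then
  $\tau(G^r_n)<M$.
\end{lemma}

\begin{proof}
  Every family has $\nu\le\nu_0$.  If $\nu<\nu_0$, then \eqref{key2}
  gives $c\theta_\Gamma\le\max\{M-g+1,\frac12cn\}x_\Gamma$.

  Suppose that $\nu=\nu_0$.  Write $N=N_\ell$, $D=D_\ell$,
  $b=n-\nu\ge1$, $m=N\cdot H$ and $a=D\cdot H$, so that
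  $\mu_\ell=m+a$.  From
  \[
    2n\mu_\ell-2\theta_\Gamma=(N+D)^2\ge2N\cdot D-(2g-2)\nu a
  \]
  we obtain
  \[
    \theta_\Gamma\le M\mu_\ell-(g-1)\nu m-N\cdot D .
  \]
  Now $q(N)\le bm$ because $N^2\ge0$, and $q(D)\le g\nu a$.  By the
  Cauchy--Schwarz inequality for $q$,
  \[
    N\cdot D\ \ge\ ba-2\sqrt{ba\cdot g\nu m}\ \ge\ \tfrac12ba-2g\nu m .
  \]
  As also $N\cdot D\ge0$, we have
  $N\cdot D\ge\frac1{16}ba-\frac14g\nu m$.  Since $g\ge2$ and
  $b,\nu\ge1$, it follows that
  $\theta_\Gamma\le(M-\frac1{16})(\mu_1+\Delta)$.

  Add $w$ times this inequality to $1-w$ times \eqref{key}, where
  $0<w<1$.  Using \eqref{xbound} we find
  \[
    c\,\theta_\Gamma\le
    \max\big\{M-\tfrac1{16}w,\ \tfrac12cn+wcM\big\}\,x_\Gamma .
  \]
  For small $w$, chosen independently of the family, the maximum is
  less than $M$.
\end{proof}

\section{The nef cone of $G^r_n$}

\begin{theorem}\label{nefcone}
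  Let $r\ge1$ satisfy $\delta_r\le g-1$, and let $n\ge g+r$.  Let
  $V=G^r_n$, or let $n=g+r$ and $V=G^\circ$.  Then
  \begin{equation}\label{twosided}
    g(n-\delta_r)\ \le\ \tau(V)\ <\ g(n-\delta_r)+\delta_r .
  \end{equation}
  Equality holds on the left if and only if $W^r_{\delta_r}$ is finite.
\end{theorem}

\begin{proof}
  Write $\delta=\delta_r$ and $\nu_0=n-\delta$.  By Clifford's theorem
  $2r\le g-1$, so $r\le g-2$ and the lower bound is Lemma \ref{lower}.
  We next note that
  \begin{equation}\label{room}
    \tfrac12cn\le g\nu_0 .
  \end{equation}
  For $n=g+r$ this holds because $\nu_0\ge c$ and $n\le2g$, and the
  right side grows faster with $n$ than the left.  Lemma \ref{strict}
  thus applies with $M=g\nu_0+\delta$, and gives the upper bound.

  Suppose that $W^r_\delta$ is finite.  We must show that
  $c\theta_\Gamma\le g\nu_0x_\Gamma$ for every family.  If its base
  degree is $\nu\le\nu_0-1$, then
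  \[
    n+(g-1)\nu\ \le\ g\nu_0+\delta-(g-1)\ \le\ g\nu_0 ,
  \]
  and the claim follows from \eqref{key2} and \eqref{room}.  If
  $\nu=\nu_0$, then $\cL(-D_\ell)$ defines a map from $\Gamma$ to
  $W^r_\delta$, which must be constant.  Hence
  $\cL^\perp=D_\ell^\perp$.  We have
  $D_\ell\cdot H\le D_1\cdot H\le\mu_1$, so Lemma \ref{adjunction}
  gives
  \[
    c\,\theta_\Gamma=c\,q(D_\ell)\le g\nu_0\,c\mu_1\le g\nu_0x_\Gamma .
  \]

  Suppose finally that $W^r_\delta$ is infinite.  Choose a smooth
  projective curve $T$ with a non-constant map $t\mapsto B_t$ to
  $W^r_\delta$, and let $\cB$ be the corresponding normalized bundle on
  $T\times C$.  As $h^0(B_t)=c$ for all $t$, there is a morphism
  \[
    \psi:T\times C\to V,\qquad(t,y)\mapsto|B_t|+\nu_0y ;
  \]
  its image lies in $V$ by the proof of Lemma \ref{lower}.  That proof
  also shows that $Z=\psi^*(g\nu_0x-c\theta)$ has degree zero on
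  $\{t\}\times C$.  Hence $Z^2=-2q(Z)$.

  The bundle $\psi^*S$ is $\pi_*\cB\boxtimes\cO_C(-\nu_0p)$, so
  $(\psi^*x)^\perp=0$.  The mixed K\"unneth component of the pull-back
  of $\theta$ by addition is the Poincar\'e class, so
  $(\psi^*\theta)^\perp=\pm\nu_0\cB^\perp$.  Therefore
  $q(Z)=c^2\nu_0^2\,q(\cB)$, which is positive because $q(\cB)$ is the
  degree of $\theta$ on $T$.  Thus $Z^2<0$, the class $Z$ is not nef,
  and $\tau(V)>g\nu_0$.
\end{proof}

\begin{cor}\label{cone}
  Suppose that $\delta_r\le g-1$, that $W^r_{\delta_r}$ is finite, and
  that the Jacobian has Picard number one.  For $n\ge2g-1$ the nef cone
  of $G^r_n$ is spanned by
  \[
    \theta\qquad\text{and}\qquad g(n-\delta_r)\,x-(r+1)\,\theta .
  \]
\end{cor}

\begin{proof}
  In this range $G^r_n$ is a Grassmann bundle over $\Pic^n(C)$ with
  fibres of positive dimension, so it has Picard number two.  Both
  classes are nef, and each has degree zero on some curve.
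\end{proof}

\begin{remark}
  For $r=0$ the variety $G^0_n$ is the symmetric product, every family
  has $\nu=n$, and \eqref{key} says that $gnx-\theta$ is nef.  This is
  Pacienza's theorem \cite{Pac}.
\end{remark}

\section{The gonality sequence}

\begin{theorem}\label{gonality}
  Let $1\le r\le g-2$ and put $\eps=\eps(W_{g-2-r})$.  Then
  $\delta_r\le g-1$ if and only if $\eps\le g/(g-1)$.  In that case
  \begin{equation}\label{formula}
    \delta_r=g+r-\left\lfloor\frac{(r+1)\,\eps}{g\,(\eps-1)}\right\rfloor ,
  \end{equation}
  and the number inside the brackets is an integer if and only if
  $W^r_{\delta_r}$ is finite.
\end{theorem}

\begin{proof}
  By Lemma \ref{blowup} the number inside the brackets is $\tau_r/g$,
  and $\eps\le g/(g-1)$ is equivalent to $\tau_r\ge gc$.

  If $\delta_r\ge g$, apply Lemma \ref{strict} with $n=g+r$ and
  $\nu_0=r$.  Here $M=gc$ and $cn<2M$, so $\tau_r<gc$.  If
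  $\delta_r\le g-1$, Theorem \ref{nefcone} gives
  \[
    c\ \le\ g+r-\delta_r\ \le\ \tau_r/g\ <\ g+r-\delta_r+1 ,
  \]
  with equality in the middle exactly when $W^r_{\delta_r}$ is finite.
\end{proof}

\begin{cor}\label{determine}
  For $g\ge4$ the gonality of $C$ is given by \eqref{gonformula}, and
  the numbers $\eps(W_1),\dots,\eps(W_{g-3})$ determine the whole
  gonality sequence.
\end{cor}

\begin{proof}
  We have $\delta_1\le\lfloor(g+3)/2\rfloor\le g-1$, which gives the
  first claim.  If $\delta_r\le g-1$, then $r\le g-3$ by Clifford's
  theorem.  The theorem therefore decides which $W^r_n$ with $n\le g-1$
  are non-empty.  The remaining cases follow from Riemann--Roch and
  Serre duality.
\end{proof}

\begin{cor}\label{values}
  {\rm(i)} If $g\ge4$ and $C$ has gonality $k$, with finitely many
  pencils of degree $k$, then
  \[
    \eps(W_{g-3})=\frac{g(g+1-k)}{g(g+1-k)-2}.
  \]
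  {\rm(ii)} If $C$ is a general curve of genus $g=cs$, where
  $2\le c\le s$, then
  \[
    \eps(W_{g-1-c})=\frac{s^2}{s^2-1}.
  \]
\end{cor}

\begin{proof}
  Both follow from Theorem \ref{nefcone} and \eqref{epstau}.  In (ii)
  the Brill--Noether theorem gives $\delta_r=g+r-s\le g-1$, and
  $W^r_{\delta_r}$ is finite because its Brill--Noether number is zero.
  Thus $\tau_r=gs=cs^2$.
\end{proof}

Formula \eqref{pac} is the case $c=1$ of (ii).

\begin{remark}
  Let $\mathcal I$ be the ideal of $W_d$.  By \cite{CEL}, the
  Castelnuovo--Mumford regularity of $\mathcal I^m$ with respect to a
  very ample bundle of class $3\theta$, divided by $m$, tends to
  $1/(3\eps(W_d))$.  The gonality sequence can therefore also be read
  from the regularity of high powers of these ideals.
\end{remark}

\section{Hyperelliptic and trigonal curves}

For strata of small dimension the term $\frac12cn$ in \eqref{key2} is
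too large.  We avoid it by separating the base divisor from the moving
part.

\subsection{The moving part}
Given a family $(\cL,S)$ over $\Gamma$, let $(\cB,S')$ be the
normalization at $p$ of $(\cL(-D_\ell),S)$.  This is a family of
$g^r_b$'s of base degree zero, where $b=n-\nu$.  We call it the
{\it moving part}, and denote its two degrees by $x'$ and $\theta'$.

\begin{lemma}\label{split}
  If $\theta'\le\lambda x'$ with $\lambda\ge0$, then
  $c\,\theta_\Gamma\le(c\lambda+g\nu)\,x_\Gamma$.
\end{lemma}

\begin{proof}
  Put $a=D_\ell\cdot H$.  Then $x_\Gamma=x'+ca$ and
  $\cL^\perp=\cB^\perp+D_\ell^\perp$.  Lemma \ref{adjunction}, the
  triangle inequality for $\sqrt q$ and the Cauchy--Schwarz inequality
  give
  \[
    \theta_\Gamma\le\big(\sqrt{\lambda x'}+\sqrt{g\nu a}\,\big)^2
    \le\big(\lambda+g\nu/c\big)(x'+ca).\qedhere
  \]
\end{proof}

The next lemma is Xiao's inequality \cite{Xi} in our notation.

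\begin{lemma}\label{xiao}
  A family of $g^r_b$'s of base degree zero satisfies
  $\theta_\Gamma\le\lambda x_\Gamma$ whenever $\lambda\ge b/c$ and
  \[
    \lambda\ \ge\ \rho_j:=\frac{\nu_j+\nu_{j+1}}{2(c-c_j)}
    \qquad\text{for all } j<\ell .
  \]
\end{lemma}

\begin{proof}
  Since $N_{j+1}-N_j=D_j-D_{j+1}+(\mu_{j+1}-\mu_j)F$ and
  $N_{j+1}+N_j$ is nef,
  \[
    N_{j+1}^2-N_j^2\ge(2b-\nu_j-\nu_{j+1})(\mu_{j+1}-\mu_j).
  \]
  Summing, with $N_1^2\ge0$ and $N_\ell^2=2b\mu_\ell-2\theta_\Gamma$,
  we get
  \[
    \theta_\Gamma\le b\mu_1+
    \tfrac12\sum_{j<\ell}(\nu_j+\nu_{j+1})(\mu_{j+1}-\mu_j).
  \]
  Now compare with \eqref{xbound} term by term.
\end{proof}

\subsection{A sharp lower bound}

\begin{theorem}\label{hyp}
  For $1\le d\le g-3$ we have
  \[
    \eps(W_d)\ge\frac{g(d+2)}{(g+1)(d+1)},
  \]
  with equality if and only if $C$ is hyperelliptic.
\end{theorem}

\begin{proof}
  Put $r=g-2-d$.  By \eqref{epstau} we must show that
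  $\tau_r\le g(d+2)$, with equality exactly in the hyperelliptic case.
  In that case $\delta_r=2r$, so $\tau_r\ge g(d+2)$ by Lemma
  \ref{lower}.

  Consider any family of $g^r_{g+r}$'s, of base degree $\nu$ and with
  moving part of degree $b$.  Put $u=b-2r$.  Then $u+\nu=d+2$ and
  $0<b<2g-2$.  By Clifford's theorem $u\ge0$, and $u=0$ only if $C$ is
  hyperelliptic.  We shall find $\lambda$, depending only on $u$ and
  $r$, such that
  \begin{equation}\label{goal}
    \theta'\le\lambda x',\qquad c\lambda\le gu,\qquad
    c\lambda<gu\ \text{ if } u>0 .
  \end{equation}
  As $u$ takes finitely many values, the theorem then follows from
  Lemma \ref{split}.

  From now on $c_j$, $\nu_j$, $\rho_j$ and $\ell$ refer to the moving
  part.  For a given $j<\ell$ we write $k=c-c_j$.  The general fibre of
  the $j$-th step of the filtration gives a series of dimension $c_j-1$
  and degree $b-\nu_j$, so Clifford's theorem yields
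  \begin{equation}\label{cliff}
    \nu_j\le u+2(c-c_j).
  \end{equation}
  This is strict if $c_j\ge2$ and $C$ is not hyperelliptic.  Note also
  that either $j+1=\ell$ and $\nu_{j+1}=0$, or else $k\ge2$.

  {\it The case $u\ge3$.}  If $j+1=\ell$, then \eqref{cliff} gives
  $\rho_j\le1+u/2$.  Otherwise it gives
  $\rho_j\le2+(u-1)/k\le(u+3)/2$.  Also $b/c=(u+2r)/(r+1)\le u$.  By
  Lemma \ref{xiao} we may take $\lambda=u$, and $cu<gu$.

  {\it The case $u=2$, $C$ not hyperelliptic.}  Here $b/c=2$, and
  \eqref{cliff} gives $\rho_j\le2$ if $j+1=\ell$ or $c_j\ge2$.  In the
  remaining case $k=r$, $\nu_j\le2r+2$ and $\nu_{j+1}\le2r-1$.  We may
  therefore take $\lambda=2+1/(2r)$, and $c\lambda\le2c+1<2g$.

  {\it The case $u=1$, $C$ not hyperelliptic.}  The moving part maps
  $\Gamma$ to $W^r_{2r+1}$, which is isomorphic to $W^d_{2d+1}$ by
  Serre duality.  One of these two degrees is at most $g-1$.  Martens'
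  theorem (\cite{ACGH}, Chap.~IV, \S5) states that
  $\dim W^i_m\le m-2i-1$ for $0<2i\le m\le g-1$ on a non-hyperelliptic
  curve.  The locus is thus finite, so $\theta'=0$ and we take
  $\lambda=0$.

  {\it The case $u\le2$, $C$ hyperelliptic.}  Now $\nu\ge d\ge1$, so
  $b<g+r$ and the general member of $\cB$ is special.  It is also free
  from base points, hence is a power of the hyperelliptic pencil.
  Again $\theta'=0$, and \eqref{goal} holds with $\lambda=0$.
\end{proof}

\subsection{A trigonal curve in its Jacobian}

\begin{theorem}\label{trig}
  If $C$ has gonality three and $g\ge4$, then
  \[
    \eps(W_1)=\frac{2g}{g+2}.
  \]
\end{theorem}

\begin{proof}
  For $g=4$ this is Corollary \ref{values}(i), so let $g\ge5$, and let
  $A$ be the trigonal pencil.  Here $c=g-2$, and we must show that
  $\tau_r=2g$.  The series $|K_C-A|$ shows that $\delta_r\le2g-5$, so
  $\tau_r\ge2g$ by Lemma \ref{lower}.

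  For the converse we keep the notation of the last proof, with
  $u+\nu=3$ and $u\ge1$.  By Lemma \ref{split} it is enough to prove
  that $c\theta'\le g(u-1)x'$.  For $u=1$ we have seen that
  $\theta'=0$.

  Let $u=2$.  Each member of $\cB$ is then $K_C-D$ for a unique
  effective divisor $D$ of degree two, and $S'=\pi_*\cB$.  This gives a
  map from $\Gamma$ to the symmetric square of $C$.  Let $\xi$ be the
  class of the curve $p+C$ on that surface, and $\xi_\Gamma$ its degree
  on $\Gamma$.  By duality $R^1\pi_*\cB$ is a line bundle of degree
  $\xi_\Gamma$, so
  \[
    x'=\theta'-\xi_\Gamma .
  \]
  As in \cite{Kou}, consider the irreducible curve $R=\{A-y:y\in C\}$.
  Its class is $\theta-(g-2)\xi$ (\cite{ACGH}, Chap.~VIII, \S3), and
  $\theta\cdot R=g$, $\xi\cdot R=2$.  The class
  \[
    \theta-\tfrac12g\,\xi=R+\big(\tfrac12g-2\big)\xi
  \]
  is zero on $R$ and non-negative on all other curves.  Hence
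  $\xi_\Gamma\le2\theta'/g$, which gives $(g-2)\theta'\le gx'$.

  Let $u=3$, so that $b=2c+1$.  We use Maroni's theorem (see
  \cite{MS}): if a line bundle on $C$ has $h^0\ge2$ and $h^1\ge2$, then
  it or its Serre dual has the form $iA+D$, where $D\ge0$ and $i+1$ is
  its number of sections.  A bundle with $h^0\ge3$ and $h^1\ge3$
  therefore has Clifford index at least two.  A bundle of degree at
  most $2c_j-1$ with $c_j$ sections, where $3\le c_j\le g-3$, would
  contradict this.  Together with \eqref{cliff}, we find for $j<\ell$
  that
  \[
    \nu_j-2(c-c_j)\le
    \begin{cases}
      3&\text{if } c_j=1,\\
      2&\text{if } c_j=2,\\
      1&\text{if } c_j\ge3 .
    \end{cases}
  \]
  As $c\ge3$, it follows that $\rho_j\le2$ if $j+1=\ell$ or $c_j\ge3$.
  Otherwise $\rho_j\le2+1/(2c-4)$ if $c_j=2$, and
  $\rho_j\le2+3/(2c-2)$ if $c_j=1$.  These numbers and $b/c$ are all at
  most $2+4/c=2g/c$.  Lemma \ref{xiao} now gives $c\theta'\le2gx'$.
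\end{proof}

\section{Towards the remaining strata}

Two kinds of constant are left undetermined by the arguments above.

\begin{remark}
  Suppose that $\delta_r\le g-1$ and that $W^r_{\delta_r}$ is infinite.
  The proof of Theorem \ref{nefcone} shows that only families of base
  degree $n-\delta_r$ can exceed the lower bound in \eqref{twosided}.
  The exact value of $\tau(G^r_n)$ is thus a nef threshold on the
  product of $W^r_{\delta_r}$ with a symmetric product of $C$.  We have
  not computed it.
\end{remark}

\begin{remark}
  When $\delta_r\ge g$, Lemmas \ref{lower} and \ref{blowup} still show
  that $\delta_r$ is at least the right side of \eqref{formula}.
  Theorems \ref{hyp} and \ref{trig} give equality for hyperelliptic
  curves, and for trigonal curves with $r=g-3$.  It would be
  interesting to know whether \eqref{formula} holds for every curve and
  every $r\le g-2$.  This would imply that
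  $\eps(W_d)\le2g/(g+d+1)$ exactly when $C$ has gonality at most $d+2$.
\end{remark}

\end{document}
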